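\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,url}

\newcommand\Z{\mathbb{Z}}
\newcommand\Rad{\mathrm{Rad}}
\newcommand\m{\mathfrak{m}}
\newcommand\fa{\mathfrak{a}}
\newcommand\fb{\mathfrak{b}}
\newcommand\gen[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{context}{Context}[section]

\begin{document}

\title[Lifting Idempotents over Henselian Local Rings]
{A Short Constructive Proof of the Lifting of Idempotents over Henselian Local Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that finite algebras over a Henselian local ring lift their
idempotents, and that the local ones are Henselian. The lifted
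idempotent is obtained by evaluating two factors of a resolvent at a
Hensel root. The argument is constructive.
\end{abstract}

\maketitle

\noindent Key words: Henselian local ring, Henselian pair, idempotent,
resolvent, constructive mathematics

\medskip\noindent MSC 2020: 13J15, 03F65

\section{Introduction}

This note contains a short proof of the main result of Alonso
Garc\'{\i}a, Lombardi and Perdry \cite[Theorems 5.9 and 5.11]{ALP}.
That result concerns a residually discrete local ring $A$ in which
residual simple roots of monic polynomials can be lifted. It says that
idempotents can then be lifted in each finite $A$-algebra, and that each
nontrivial finite local $A$-algebra inherits the hypotheses made on $A$.
As in \cite{ALP}, we reason in Bishop's constructive mathematics (see
\cite{MRR,LQ}), and no equality test is assumed in our rings. A classical
reader may ignore the words ``residually discrete''.

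In classical mathematics these facts are well known, also for Henselian
pairs (see \cite{Gabber}). The proof in \cite[Tag 09XI]{Stacks} goes
through \'etale algebras and Zariski's Main Theorem. The proof in
\cite{ALP}, which builds on \cite{LM}, is elementary. It lifts the Galois
idempotents of a universal decomposition algebra, descends to
$A[X]/\gen f$, converts idempotents into factorizations, and uses these
to treat an arbitrary finite algebra.

The simplest earlier argument that we know, and the closest to ours, is
due to Coquand, Lombardi and Neuwirth \cite[Lemma 2.1]{CLN}. They still
work in the universal decomposition algebra, but they obtain the required
residual system of orthogonal idempotents from the products of $k$
conjugates of the given element, for a suitable $k$. We owe to
\cite{ALP} the idea of lifting the root $1$ of a resolvent congruent to
$T^r(T-1)$, and the resolvent of products that we use is the one found in
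\cite{CLN}. Our equation congruent to $X^n(X-1)^n$ is also a known
device; see \cite[More on Algebra, Section ``Lifting'']{Stacks}.

Our contribution is to observe that one need not adjoin any conjugates.
If $e\in B$ is residually idempotent, the resolvent of such an equation
for $e$ is already a product $UV$ in $B[T]$. At its Hensel root $\alpha$
we have $U(\alpha)V(\alpha)=0$, and the two factors are residually $1-e$
and $e$. So the idempotent we are looking for is
\[
\frac{V(\alpha)}{U(\alpha)+V(\alpha)}\,.
\]
The only results we quote are the Cayley--Hamilton theorem, the theorem on
symmetric polynomials and, for the statement on local algebras,
Nakayama's lemma.

Section \ref{secFinite} fixes the vocabulary and computes the Jacobson
radical of a finite algebra. Section \ref{secRes} introduces the
resolvent. In Section \ref{secHensel} we justify the formula above
(Proposition \ref{lift}) and deduce the two theorems.

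\section{Local rings and finite algebras}\label{secFinite}

All rings and algebras are commutative. An $A$-algebra is \emph{finite}
when it is finitely generated as an $A$-module; it need not contain $A$.
Congruences between polynomials are meant coefficient by coefficient.

\subsection{Preliminaries}

We write $\Rad(A)$ for the Jacobson radical, the ideal of those $x$ for
which $1+xA\subseteq A^\times$. A ring $A$ is \emph{local} when, for each
$x$, one of $x$ and $1+x$ is invertible. We then put $\m=\Rad(A)$, and we
call $A$ \emph{residually discrete} when each element is invertible or
lies in $\m$.

The next two lemmas are standard, and their usual proofs by determinants
are constructive (see \cite[Theorem 4.3 and Corollary 4.8]{Eis}).

\begin{lemma}[Cayley--Hamilton]\label{CH}
Let $B$ be a finite $A$-algebra and $\fa$ an ideal of $A$. Each
$z\in\fa B$ is a root of a monic $q\in A[X]$, of some degree $n\geq1$,
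with $q\equiv X^n \bmod \fa$.
\end{lemma}

\begin{lemma}[Nakayama]\label{Nak}
Let $M'$ be a submodule of a finitely generated $A$-module $M$. If
$M=M'+\fa M$ for an ideal $\fa\subseteq\Rad(A)$, then $M=M'$.
\end{lemma}

\begin{coro}\label{corCH}
Let $B$ be a finite $A$-algebra and $\fa$ an ideal of $A$.
\begin{enumerate}
\item The conclusion of Lemma \ref{CH} holds for each $z\in\sqrt{\fa B}$.
\item If $\fa\subseteq\Rad(A)$, then $\sqrt{\fa B}\subseteq\Rad(B)$.
\end{enumerate}
\end{coro}

\begin{proof}
\emph{(1)} Apply Lemma \ref{CH} to a power $z^k\in\fa B$ with $k\geq1$,
and take $q(X^k)$.

\noindent\emph{(2)} With $z$ and $q$ as in (1), $1-z$ divides
$q(1)-q(z)=q(1)$, which is invertible since it lies in $1+\fa$.
\end{proof}

\subsection{The radical of a finite algebra}

The following known lemma (compare \cite[Section 3.2]{ALP}) is the only
place where residual discreteness is used.

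\begin{lemma}\label{rad}
Let $B$ be a finite algebra over a residually discrete local ring $A$.
Then $\Rad(B)=\sqrt{\m B}$. When $B$ is local, it is residually discrete
too.
\end{lemma}

\begin{proof}
Corollary \ref{corCH} gives $\sqrt{\m B}\subseteq\Rad(B)$. Let $x\in B$.
By Lemma \ref{CH} with $\fa=A$, it satisfies a monic equation
$\sum a_ix^i=0$ over $A$. We can find $k$ such that $a_k$ is invertible
and $a_i\in\m$ for all $i<k$. Dividing by $a_k$, we obtain $y\in B$ with
\[
x^k(1+xy)\in\m B .
\]
If $x\in\Rad(B)$, this gives $x^k\in\m B$. If $B$ is local, then $xy$ or
$1+xy$ is invertible, so $x$ is invertible or lies in $\sqrt{\m B}$.
\end{proof}

\section{The resolvent of products}\label{secRes}

Here $R$ is an arbitrary ring. Let $S_1,\dots,S_d$ be the elementary
symmetric polynomials in $Y_1,\dots,Y_d$. We recall that, over any ring,
a symmetric polynomial in the $Y_i$ can be written in exactly one way as
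a polynomial in the $S_i$ (see \cite[Section III-1]{LQ}). For a set of
indices $I$ we put $Y_I=\prod_{i\in I}Y_i$.

\begin{defi}
For $1\leq n\leq d$, let $\Phi_{d,n}$ be the polynomial over $\Z$ such
that
\[
\prod_{I\subseteq\{1,\dots,d\},\ |I|=n}(T-Y_I)=\Phi_{d,n}(S_1,\dots,S_d,T).
\]
The $n$-th \emph{resolvent} of
$f=X^d-s_1X^{d-1}+\dots+(-1)^ds_d\in R[X]$ is
\[
f^{[n]}=\Phi_{d,n}(s_1,\dots,s_d,T)\in R[T].
\]
It is monic of degree $\binom dn$.
\end{defi}

\begin{lemma}\label{res}~
\begin{enumerate}
\item The operation $f\mapsto f^{[n]}$ commutes with ring morphisms.
\item If $f=\prod_i(X-y_i)$, then
$f^{[n]}=\prod_{|I|=n}\bigl(T-\prod_{i\in I}y_i\bigr)$.
\item If $f=(X-e)g$ with $e\in R$ and $g$ monic of degree $d\geq n$, then
$g^{[n]}$ divides $f^{[n]}$ in $R[T]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Items (1) and (2) follow at once from the definition. By (1), it is
enough to prove (3) when $e$ and the coefficients of $g$ are
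indeterminates over $\Z$. So we may take
\[
R=\Z[Y_0,S_1,\dots,S_d]\subseteq\Z[Y_0,\dots,Y_d],\qquad
e=Y_0,\qquad g=\prod_{i=1}^d(X-Y_i).
\]
Apply (2) in the larger ring, and separate the sets of indices that
contain $0$ from the others:
\[
f^{[n]}=g^{[n]}\prod_{J\subseteq\{1,\dots,d\},\ |J|=n-1}(T-Y_0Y_J).
\]
The last product is symmetric in $Y_1,\dots,Y_d$, so it lies in $R[T]$.
\end{proof}

\section{Finite algebras over Henselian rings}\label{secHensel}

\begin{defi}
A local ring $A$ is \emph{Henselian} when each monic $f\in A[X]$ such
that $f(0)\in\m$ and $f'(0)\in A^\times$ vanishes at some element of $\m$.
\end{defi}

We shall use only the following consequence, which is Gabber's condition
in \cite[Tag 09XI]{Stacks}.

\begin{context}\label{ctx}
In Section \ref{subLift}, $A$ is a ring and $\fa\subseteq\Rad(A)$ is an
ideal such that each monic $P\in A[T]$ of degree $r+1$ with
$P\equiv T^r(T-1)\bmod\fa$ has a root in $1+\fa$. Moreover $B$ is a
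finite $A$-algebra, and $\fb$ is an ideal of $B$ with
$\fa B\subseteq\fb\subseteq\sqrt{\fa B}$.
\end{context}

A Henselian local ring satisfies this condition with $\fa=\m$: apply the
definition to $P(X+1)\equiv X(X+1)^r$. Note also that
$\fb\subseteq\Rad(B)$, by Corollary \ref{corCH}~(2).

\subsection{Lifting idempotents and factorizations}\label{subLift}

\begin{proposition}[context \ref{ctx}]\label{lift}
From $e\in B$ with $e^2-e\in\fb$ we can construct an idempotent $e'\in B$
with $e'\equiv e\bmod\fb$.
\end{proposition}

\begin{proof}
Let $q$, of degree $n\geq 1$, be given by Corollary \ref{corCH}~(1) for
$z=e^2-e$. Then $f=q(X^2-X)\in A[X]$ is monic of degree $2n$, and
\[
f(e)=0,\qquad f\equiv X^n(X-1)^n \bmod\fa .
\]
Among the products of $n$ of the $2n$ roots of $X^n(X-1)^n$, one equals
$1$ and the others equal $0$. Put $N=\binom{2n-1}{n}=\frac12\binom{2n}{n}$.
Lemma \ref{res}~(1) and (2) give
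\[
f^{[n]}\equiv T^{2N-1}(T-1)\bmod\fa ,
\]
so $f^{[n]}$ has a root $\alpha\in1+\fa$.

Write $f=(X-e)g$ in $B[X]$. By Lemma \ref{res}~(3), $f^{[n]}=UV$ in
$B[T]$, where $V=g^{[n]}$. Thus $u=U(\alpha)$ and $v=V(\alpha)$ satisfy
$uv=0$.

We now reduce modulo $\fb+\gen e$ and modulo $\fb+\gen{1-e}$. Monic
factors can be cancelled over any ring. So in each case we get $g$ from
$f=(X-e)g$, then $V$ from Lemma \ref{res}~(2), then $U$ from
$f^{[n]}=UV$, and finally $u$ and $v$ from $\alpha\equiv1$:
\[
\renewcommand\arraystretch{1.3}
\begin{array}{l|ccc|cc}
\text{modulo} & g & V & U & u & v\\ \hline
\fb+\gen{e}   & X^{n-1}(X-1)^n & T^{N-1}(T-1) & T^N & 1 & 0\\
\fb+\gen{1-e} & X^n(X-1)^{n-1} & T^N & T^{N-1}(T-1) & 0 & 1
\end{array}
\]
Hence $u\equiv1-e$ and $v\equiv e$ modulo both ideals. These congruences
hold modulo $\fb$, because an element $w$ of both ideals satisfies
$w=(1-e)w+ew\in\fb$. In particular $u+v\in1+\fb$ is invertible. The element
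$e'=v/(u+v)$ is congruent to $e$ modulo $\fb$, and
$e'(1-e')=uv/(u+v)^2=0$.
\end{proof}

\noindent\textit{Example.} Suppose that $e^2-e=a\in\fa$. We can take $n=1$
and $f=X^2-X-a$. Then $\alpha^2-\alpha=a$, $U=T-e$ and $V=T-1+e$, so
$e'=(\alpha-1+e)/(2\alpha-1)$.

\medskip\noindent\textit{Remark.} Let us compare with
\cite[Lemma 2.1]{CLN}, which treats the case $B=A[X]/\gen f$. Both proofs
use symmetric polynomials and lift one root of a resolvent. In addition,
the proof in \cite{CLN} embeds $B$ in the universal decomposition algebra
$L$, finds the number $k$ of factors by equality tests in $L/\m L$, shows
that the products of $k$ conjugates form a fundamental system of orthogonal
idempotents of $L/\m L$, lifts this whole system, and returns to $B$ by
means of $B\cap\m L=\m B$. A further reduction is then needed for a general
finite algebra. None of these steps occurs above. As a result $A$ need not
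be local, and $A/\fa$ need not have an equality test. We make no claim of
efficiency: our resolvent may have a larger degree than theirs.

\medskip
In \cite{ALP} factorizations are lifted on the way to the general lifting
of idempotents. Here they come afterwards, by a routine use of Nakayama's
lemma, and they serve only for Theorem \ref{thm2}.

\begin{coro}[context \ref{ctx}]\label{fact}
Let $f,g_1,g_2\in B[X]$ be monic of degrees $d_1+d_2$, $d_1$, $d_2$.
Suppose that $f\equiv g_1g_2$ and $p_1g_1+p_2g_2\equiv1$ modulo $\fb$, for
some $p_1,p_2\in B[X]$. Then $f=G_1G_2$, where $G_i\in B[X]$ is monic of
degree $d_i$ and $G_i\equiv g_i\bmod\fb$.
\end{coro}

\begin{proof}
The $A$-algebra $C=B[X]/\gen f=B[x]$ is finite, and
$\fa C\subseteq\fb C\subseteq\sqrt{\fa C}$. The element $p_2(x)g_2(x)$ is
idempotent modulo $\fb C$. Lift it to an idempotent $e_1$ by Proposition
\ref{lift}, and put $e_2=1-e_1$. For $i=1,2$ we have $g_i(x)e_i\in\fb C$,
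and multiplying by $e_i$ gives $g_i(x)e_i\in\fb\,Ce_i$.

Let $M_i$ be the $B$-module spanned by the $x^je_i$ with $0\leq j<d_i$.
Euclidean division by $g_i$ shows that $Ce_i=M_i+\fb\,Ce_i$, so $Ce_i=M_i$
by Lemma \ref{Nak}. Hence $g_i(x)e_i=r_i(x)e_i$ for a polynomial $r_i$ of
degree $<d_i$ with coefficients in $\fb$. Put $G_i=g_i-r_i$. The product
$G_1(x)G_2(x)$ annihilates $e_1+e_2=1$, so $f$ divides $G_1G_2$. Both are
monic of degree $d_1+d_2$, and therefore they are equal.
\end{proof}

\subsection{The main theorems}\label{subMain}

\begin{context}\label{ctx2}
In Section \ref{subMain}, the ring $A$ is nontrivial, local, residually
discrete and Henselian.
\end{context}

The next two statements are Theorems 5.9 and 5.11 of \cite{ALP}.

\begin{theorem}[context \ref{ctx2}]\label{thm1}
Let $B$ be a finite $A$-algebra. Reduction is a bijection from the
idempotents of $B$ onto those of $B/\Rad(B)$. Moreover, from $e\in B$ with
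$e^2-e\in\m B$ we can construct an idempotent congruent to $e$ modulo
$\m B$.
\end{theorem}

\begin{proof}
We apply Proposition \ref{lift} with $\fa=\m$. The choice $\fb=\m B$ gives
the last assertion. The choice $\fb=\Rad(B)$, allowed by Lemma \ref{rad},
gives surjectivity. The difference $\delta$ of two idempotents satisfies
$\delta(1-\delta^2)=0$, so it vanishes if it lies in $\Rad(B)$. This gives
injectivity.
\end{proof}

\begin{theorem}[context \ref{ctx2}]\label{thm2}
If a finite $A$-algebra $B$ is nontrivial and local, then it is residually
discrete and Henselian.
\end{theorem}

\begin{proof}
By Lemma \ref{rad}, $B$ is residually discrete and its maximal ideal is
$\fb=\sqrt{\m B}$. Let $f\in B[X]$ be monic with $f(0)\in\fb$ and
$f'(0)\in B^\times$. Write $f=Xg+f(0)$. Then $g$ is monic and
$f\equiv Xg\bmod\fb$. As $g(0)=f'(0)$ is invertible, $X$ and $g$ generate
the unit ideal. Corollary \ref{fact} provides a factor $X-\xi$ of $f$ with
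$\xi\in\fb$.
\end{proof}

\small
\tableofcontents

\end{document}
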